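\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\imp{$\Rightarrow$}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Free deformation retractions]
{Free deformation retractions and polyhedra in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $n$-polyhedron is shown to embed in a product of $n$ trees if and only if it
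admits a free deformation retraction by Lipschitz maps onto a subset of smaller dimension.
For $n\le 3$ the Lipschitz condition is unnecessary.

On the other hand, for every $n\ge 4$ we construct a freely contractible $n$-polyhedron
that has no free faces and embeds in no product of $n$ trees.
Thus a conjecture of Melikhov and Zaj\c ac holds precisely in dimensions $n\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, polyhedra are compact, maps are continuous, and $I=[0,1]$.
A homotopy $h_t\colon X\to X$, $t\in I$, is a {\it free deformation retraction} onto
$h_1(X)$ if $h_0=\id$ and $h_sh_t=h_{\max(s,t)}$ for all $s,t$.
If $h_1(X)$ can be taken to be a point, $X$ is {\it freely contractible}.
Lipschitz and H\"older conditions refer to the metric that a polyhedron inherits from
a PL embedding in a Euclidean space.

Our starting point is the following criterion.
Koyama, Krasinkiewicz and Spie\.z had earlier embedded collapsible $2$-polyhedra in
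products of two trees \cite{KKS}.

\begin{theorem}[Melikhov--Zaj\c ac \cite{MZ}]\label{thm:MZ}
An $n$-polyhedron PL embeds in a product of $n$ trees exactly when it collapses onto
a polyhedron of dimension less than $n$.
\end{theorem}

Free deformation retractions were introduced by Isbell, and are a natural candidate for
a topological substitute for collapses.

\begin{theorem}\label{thm:IG}
(a) {\rm (Isbell \cite{Is})} A freely contractible $2$-polyhedron is collapsible.

(b) {\rm (Gorelov \cite{Go})} A polyhedron collapses onto a given subpolyhedron if and
only if it admits a PL free deformation retraction onto it.
\end{theorem}

Part (b) had been stated by Piergallini; see \cite{Go} for the history.
Its PL hypothesis cannot simply be omitted, since in dimensions $\ge 5$ there are
non-collapsible polyhedra homeomorphic to balls (Berstein--Cohen--Connelly \cite{BCC}).
But these polyhedra do collapse onto polyhedra of smaller dimension, and it has been
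expected that Theorem \ref{thm:MZ} can be strengthened as follows.

\begin{conjecture}[Melikhov--Zaj\c ac {\cite[\S1.1]{MZ}}]\label{conj}
An $n$-polyhedron that freely deformation retracts onto an $(n-1)$-polyhedron also
collapses onto an $(n-1)$-polyhedron.
\end{conjecture}

We decide this conjecture in every dimension.
It is true for $n\le 3$ and false for each $n\ge 4$, and it becomes true for all $n$
under a mild regularity assumption.

Borrowing a term from \cite{KKS}, we call a nonempty $n$-dimensional complex
{\it ramified} if each of its cells is a face of an $n$-cell and each $(n-1)$-cell is
a face of at least two.
For regular cell complexes this depends only on the underlying space
\cite[Proposition 2A.5]{KKS}, so a ramified polyhedron has no free faces in any
triangulation.
A simplicial $n$-complex that does not collapse onto a complex of smaller dimension
contains a ramified $n$-dimensional subcomplex: collapse $n$-simplices through free
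faces for as long as possible, and take those that remain.

\subsection{Free deformation retractions that yield embeddings}

\begin{theorem}\label{thm:raise}
Let $P$ be a triangulated $n$-polyhedron, $n\ge 1$, that does not collapse onto
a polyhedron of smaller dimension.
If $h_t$ is a free deformation retraction of $P$ onto a subset of dimension less than
$n$, then some $h_t$ maps the $(n-3)$-skeleton of $P$ onto a set of dimension at least
$n-1$.
\end{theorem}

Here skeleta of negative dimension are empty.
The proof is in \S\ref{sec:traj}.

\begin{corollary}\label{cor:char}
For an $n$-polyhedron $P$, $n\ge 1$, conditions (i)--(iii) are equivalent:

(i) $P$ embeds in a product of $n$ trees;

(ii) $P$ collapses onto a polyhedron of dimension less than $n$;

(iii) $P$ admits a free deformation retraction $h_t$ onto a subset of dimension less
than $n$ such that each $h_t$ is Lipschitz.

\noindent
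If $n\le 3$, the Lipschitz condition in (iii) can be omitted.
If $n\ge 4$, it can be weakened to a H\"older condition with exponent greater than
$\frac{n-3}{n-1}$.
\end{corollary}

Nothing is required of the dependence on $t$ beyond continuity of the homotopy.

\begin{proof}
Theorems \ref{thm:MZ} and \ref{thm:IG}(b) give (ii)\imp(i) and (ii)\imp(iii).

To deduce (ii) from the weakened forms of (iii), apply Theorem \ref{thm:raise}.
If $n\le 3$, the $(n-3)$-skeleton is empty or (for $n=3$) finite, so its image has
dimension less than $n-1$.
If $n\ge 4$, its image under an $\alpha$-H\"older map with $\alpha>\frac{n-3}{n-1}$ has
Hausdorff dimension at most $(n-3)/\alpha<n-1$, and this bounds the topological
dimension \cite[Chapter VII]{HW}.

The implication (i)\imp(ii) is in \cite{MZ} for PL embeddings, and follows in general
from \cite{KKS}.
Indeed, if (ii) fails, $P$ contains a connected ramified $n$-polyhedron.
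Any topological copy of it in an $n$-dimensional regular cell complex is a subcomplex
\cite[Theorem 2A.10]{KKS}.
But a product of $n$ trees has no ramified $n$-dimensional subcomplex.
For the first factors of the $n$-cubes of a subcomplex form a forest, and a leaf of
this forest yields a free face.
\end{proof}

\begin{corollary}
Every freely contractible $3$-polyhedron PL embeds in a product of three trees.
\end{corollary}

In particular, this applies to $3$-polyhedra admitting an injective metric, as these
are freely contractible (\cite{Is}, with the proof corrected in \cite{Go}).

\subsection{Freely contractible polyhedra without free faces}

\begin{theorem}\label{thm:main}
There is a ramified contractible $2$-polyhedron $B$ whose iterated suspension
$\Sigma^kB$ is freely contractible for every $k\ge 2$.
\end{theorem}

The suspension of a ramified polyhedron is ramified.
So $\Sigma^{n-2}B$ admits no collapse at all, and by Corollary \ref{cor:char} it does
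not embed in a product of $n$ trees.
For $n\ge 4$ the free contraction that we construct passes through an
$(n-1)$-polyhedron.
Hence we obtain

\begin{corollary}
Each of the following statements holds if $n\le 3$ and fails if $n\ge 4$:

(a) Conjecture \ref{conj} for $n$-polyhedra;

(b) every freely contractible $n$-polyhedron embeds in a product of $n$ trees.
\end{corollary}

\begin{remark}
By Corollary \ref{cor:char}, neither $B$ nor $\Sigma B$ is freely contractible.
By Theorem \ref{thm:raise}, every free contraction of $\Sigma^2B$ takes some arc onto
a set of dimension at least $3$.
The polyhedron $\Sigma^2B$ also appears to be the first freely contractible
non-collapsible polyhedron of dimension $4$ (compare \cite[\S1]{Go}).
Unlike the examples of \cite{BCC}, it is not homeomorphic to any collapsible polyhedron.
\end{remark}

Theorem \ref{thm:main} is proved in \S\S\ref{sec:flows}--\ref{sec:susp}.
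The main step is to deform $B\x S^1$ within itself so that all the slices $B\x\{a\}$
become small at once.
Using an extra coordinate to shrink sets is an idea of Bing \cite{Bi}, developed by
Andrews and Curtis \cite{AC}.
Our slices fill the whole space, however, and isotopies have to be replaced by
non-injective deformations.

The following questions are not settled here.

\begin{problem}
(a) Is every freely contractible $3$-polyhedron collapsible?

(b) Is the exponent $\frac{n-3}{n-1}$ in Corollary \ref{cor:char} optimal?

(c) Is the double suspension of every contractible polyhedron freely contractible?
\end{problem}

\section{Trajectories}\label{sec:traj}

Let $P$ and $h_t$ be as in Theorem \ref{thm:raise}.
Fix a ramified $n$-dimensional subcomplex $Q$ of $P$, and let $S$ be the
$(n-3)$-skeleton of $Q$.
The set $P_t=h_t(P)$ is the fixed point set of $h_t$.
These sets are closed and decrease with $t$.
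Each of them is mapped into itself by every $h_s$, because $h_s$ and $h_t$ commute.

\begin{lemma}\label{lem:stable}
(a) Every $x\in Q\but S$ is an interior point of a PL $n$-ball contained in $Q$.

(b) Let $x$ be an interior point of a PL $n$-ball $D\subset P$.
If $g_u\colon D\to P$ is a homotopy of the inclusion and $x\notin g_u(\partial D)$ for
all $u\in I$, then $x\in g_1(D)$.
\end{lemma}

\begin{proof}
(a) This is clear if $x$ lies in an open $n$-simplex, or in an open $(n-1)$-simplex,
where at least two sheets meet.
The link in $Q$ of an $(n-2)$-simplex is a nonempty graph with all degrees at least $2$.
It contains a circle, whose join with the simplex is the required ball.

(b) The link of $x$ in $D$ is an $(n-1)$-sphere in the $(n-1)$-dimensional link of $x$
in $P$.
Hence $H_n(D,\partial D)\to H_n(P,P\but\{x\})$ is nonzero.
This homomorphism is also induced by $g_1$, which therefore cannot miss $x$.
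\end{proof}

The next lemma adapts the degree argument by which semiflows on manifolds have no start
points (see \cite{BH}).
The order used in its proof also appears in \cite[\S2.2]{Go}.

\begin{lemma}\label{lem:back}
For each $t$ we have $h_t(Q\but P_t)\subset h_t(S)$.
\end{lemma}

\begin{proof}
Write $x\preceq y$ if $x=h_s(y)$ for some $s$.
This relation is closed, reflexive and transitive.
It is also antisymmetric: if $x=h_s(y)$ and $y=h_u(x)$ with $u\le s$, then
$x\in P_s\subset P_u$, so $y=x$.
By compactness every chain in $Q$ has an upper bound in $Q$.

Let $x\in Q\but P_t$.
By Zorn's lemma $x=h_s(y)$ for some $s$ and some maximal element $y$ of $Q$.
As $x\notin P_t$, we have $s<t$ and $y\notin P_t$.
In particular $h_t(x)=h_t(y)$, and it remains to show that $y\in S$.
If not, let $D\subset Q$ be a ball as in Lemma \ref{lem:stable}(a), with $y$ in its
interior.
Since $y\notin h_t(D)$, Lemma \ref{lem:stable}(b) yields $z\in\partial D$ and $u\le t$
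with $h_u(z)=y$.
This contradicts the maximality of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raise}]
Take an $n$-simplex $\sigma$ of $Q$ and an open ball $V$ whose closure lies in the
interior $\mathring\sigma$.
Let $t_0$ be the largest $t$ with $\sigma\subset P_t$.
Then $t_0<1$, since $\dim P_1<n$.
Choose $t>t_0$ so that $h_u(\partial\sigma)\cap V=\emptyset$ for $t_0\le u\le t$.
By Lemma \ref{lem:stable}(b), $V\subset P_t$.
On the other hand, $\mathring\sigma\but P_t$ is nonempty.
So the frontier $Z$ of $P_t\cap\mathring\sigma$ in $\mathring\sigma$ separates
$\mathring\sigma$, and $\dim Z\ge n-1$ \cite[Chapter IV]{HW}.
Each $x\in Z$ is fixed by $h_t$ and is a limit of points $x_j\in Q\but P_t$.
By Lemma \ref{lem:back}, $x=\lim h_t(x_j)$ lies in the compact set $h_t(S)$.
Thus $Z\subset h_t(S)$.
\end{proof}

\section{Semiflows}\label{sec:flows}

A {\it semiflow} on a compact metric space $X$ will mean a jointly continuous family of
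maps $\phi_{s,t}\colon X\to X$, $0\le s\le t\le 1$, such that
$$\phi_{t,t}=\id\quad\text{and}\quad\phi_{t,u}\phi_{s,t}=\phi_{s,u}.$$
We call $\phi_{0,1}$ its {\it end}, and we call a map {\it attainable} if it is the end
of a semiflow.
Semiflows can be concatenated, so a composition of attainable maps is attainable.
So is the product of an attainable map with an identity map.

If $g_t$ is an isotopy with $g_0=\id$, then $g_tg_s^{-1}$ is a semiflow with end $g_1$.
This remains true if the homotopy $g_t$ consists of homeomorphisms only for $t<1$,
provided that we set $\phi_{1,1}=\id$.
Indeed, $g_tg_s^{-1}$ moves points by at most the uniform distance between $g_t$ and
$g_s$, which tends to $0$ as $s,t\to 1$.

\begin{lemma}\label{lem:collapse}
Let $K\supset L$ be subpolyhedra of a polyhedron $X$.
If $K$ collapses onto $L$, there is an attainable $\phi\colon X\to X$ with
$\phi^{-1}(L)=K$.
\end{lemma}

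\begin{proof}
We may triangulate $X$ so that the collapse is simplicial \cite[Chapter 3]{Ze2}.
By composing maps we reduce to an elementary collapse, so that $K=L\cup w*\sigma$,
where $\sigma$ is the free face and $w$ is a vertex.
Let $u$ be the barycenter of $\sigma$ and $M$ the link of $\sigma$ in $X$.
The star of $\sigma$ is $\partial\sigma*u*M$, and $L$ meets it only within
$\partial\sigma*M$.
It suffices to find a semiflow on the cone $u*M$, fixed on $M$, whose end $\phi$
satisfies
\begin{equation}\label{eq:edge}
\phi^{-1}(M)=M\cup[u,w]\quad\text{and}\quad\phi([u,w])=\{w\}.
\end{equation}
For we can then take its join with the identity of $\partial\sigma$, and extend by the
identity to $X$.

Consider first a triangle with vertices $y,u,w$.
Parametrize the broken line $yuw$ by $q\in[-1,1]$, with $u$ at $q=0$.
Let $\gamma_s$ be the self-map of this line that fixes its ends, sends $0$ to $s$, and
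is linear on $[-1,0]$ and $[0,1]$.
The triangle is a cone over the broken line with apex the midpoint $m$ of $[y,w]$.
Put
$$g_t\big((1-c)q+cm\big)=(1-c)\gamma_{t(1-c)}(q)+cm,\qquad c\in I.$$
These maps are homeomorphisms for $t<1$, so they define a semiflow.
It fixes $[y,w]$ and moves the points of the broken line along that line towards $w$.
Its end sends $[u,w]$ to $w$, and the preimage of $[y,w]$ under it is $[y,w]\cup[u,w]$.

Now write a point of $u*M$ as $\lambda_uu+\lambda_ww+\lambda_yz$, where $z$ lies in
a simplex of $M$ not containing $w$; if $\lambda_y=0$, the last term is absent.
Keep $z$ fixed and move the barycentric coordinates $(\lambda_u,\lambda_w,\lambda_y)$ by
the semiflow on the triangle.
The condition $\lambda_y=0$ is preserved, so this is well defined and continuous.
The point stays in $u*M$.
Indeed, if $\lambda_w\lambda_y=0$ then this equality persists, and otherwise $w$ and $z$
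lie in one simplex of $M$.
The resulting semiflow satisfies \eqref{eq:edge}.
\end{proof}

\section{A double dunce hat}\label{sec:hat}

Let $C$ be a circle with two vertices $v,v'$ and two edges $e_1,e_2$.
Attach to $C$ a regular hexagon $x_0x_1\dots x_5$ as follows.
The vertices $x_0,x_2,x_4$ go to $v$, and $x_1,x_3,x_5$ go to $v'$.
The sides $x_0x_1$, $x_1x_2$, $x_2x_3$ are mapped linearly onto $e_1$, and the other
three sides onto $e_2$.
Let $B$ be the resulting polyhedron.
The attaching map has degree $\pm1$, so $B$ is contractible.
Three sheets meet along each edge, so $B$ is ramified.
We write $[x_i\dots x_j]$ for the image in $B$ of the convex hull of the listed vertices.

The first lemma is a relative version of Zeeman's collapse of the cylinder over the
dunce hat \cite{Ze}.
The second vertex $v'$ is there to let us keep $\{v\}\x I$ fixed.

\begin{lemma}\label{lem:cyl}
$B\x I$ collapses onto $\{v\}\x I$.
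\end{lemma}

\begin{proof}
The subpolyhedra $B_1=[x_0x_1x_2x_3]$ and $B_2=[x_3x_4x_5x_0]$ cover $B$ and intersect in
the arc $d=[x_0x_3]$ from $v$ to $v'$.
Hence $B\x I$ collapses onto $(B_1\x\{0\})\cup(d\x I)\cup(B_2\x\{1\})$.
Collapse the square $d\x I$ from its free side $\{v'\}\x I$.
Now $d$ is a free edge in the copy of each $B_j$, and $B_j\searrow e_j\searrow v$.
\end{proof}

\begin{lemma}\label{lem:crush}
There is an attainable $F\colon B\to B$ with $F(C)=\{v\}$.
\end{lemma}

\begin{proof}
We have the following chain of inclusions and collapses:
\begin{align*}
C&\subset[x_2x_3x_4]\searrow e_2\cup[x_2x_4]\searrow[x_2x_4]\\
&\subset[x_0x_2x_4]\searrow[x_0x_2]\cup[x_0x_4]\\
&\subset[x_0x_1x_2]\cup[x_0x_4]\searrow e_1\cup[x_0x_4]\searrow[x_0x_4]\\
&\subset[x_0x_4x_5]\searrow e_2\searrow v.
\end{align*}
Apply Lemma \ref{lem:collapse} to each line and compose the four maps.
\end{proof}

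The link $\Lambda$ of $v$ consists of two circles, which come from the corners $x_2$ and
$x_4$, joined by an arc, which comes from $x_0$.
The same link occurs in the dunce hat, where it is responsible for the quasi-embeddings
of \cite{KS} and \cite{MZ}.
Identify an open neighborhood $O$ of $v$ with the open cone over $\Lambda$, with
coordinates $(r,\xi)\in[0,\infty)\x\Lambda$.
Then $C\cap O$ consists of the rays over the two vertices of $\Lambda$.
Let $N=\{r\le 1\}$, and let $\rho\colon B\to I$ equal $r$ on $N$ and $1$ elsewhere.

Define $\omega\colon\Lambda\to[-\pi,\pi]$ as follows.
It maps the arc homeomorphically onto $[-\frac\pi2,\frac\pi2]$.
It folds one circle onto $[\frac\pi2,\pi]$ and the other onto $[-\pi,-\frac\pi2]$, each
of the four semicircles being mapped homeomorphically.

\begin{lemma}\label{lem:tear}
There are a closed disk $E\subset B\but C$, identified with the unit disk in $\C$, and
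an attainable $\tau\colon B\to B$ such that

(a) $\tau^{-1}(E)=N$, and $\tau(r,\xi)=re^{i\omega(\xi)}$ on $N$;

(b) $\tau^{-1}(v)$ consists of two points of $B\but C$.
\end{lemma}

\begin{proof}
Define $p\colon O\to\C$ by $p(r,\xi)=re^{i\omega(\xi)}$.
Let $\chi\ge 0$ be a smooth compactly supported function on $\C$ that equals $1$ for
$|z|\le 5$, and let $g_t$ be the flow of $\dot z=\chi(z)$.
It moves points horizontally to the right.

Cover $O$ by four closed sets $O_j$, each the cone over the union of the arc and one
semicircle.
The map $p$ takes $O_j$ homeomorphically onto the union of the closed right half-plane
and one of the two closed left quadrants.
For $j\ne k$ the set $p(O_j\cap O_k)$ is the closed right half-plane, with or without
the negative real axis.
All these sets are mapped into themselves by $g_t$ for $t\ge 0$.
So the lifts of $g_t$ to the $O_j$ agree on the overlaps, and give a semigroup
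$\tau_t\colon O\to O$ with $p\tau_t=g_tp$.
It has compact support, and extends to $B$ by the identity.

Let $\tau=\tau_2$, which is the end of the semiflow $\tau_{2(t-s)}$.
Over the open right half-plane $p$ is a homeomorphism whose domain misses $C$.
Let $E=p^{-1}\{|z-2|\le 1\}$, with the coordinate $p-2$.
Since $g_2(z)=z+2$ for $|z|\le 3$, we get (a), and also $\tau^{-1}(v)=p^{-1}(-2)$, which
gives (b).
\end{proof}

One may think of $\tau$ as tearing $E$ along the radius $[-1,0]$: the two sides of this
radius are covered by different folds.
Winding the tear into a tight spiral makes the map nearly a function of $\rho$ alone.

\begin{lemma}\label{lem:spiral}
For each $\eps>0$ there is an attainable $G\colon B\to B$ such that
$\diam G(\rho^{-1}(r))<\eps$ for all $r\in I$.
\end{lemma}

\begin{proof}
Let $F$ be given by Lemma \ref{lem:crush}, and let $W$ be an open neighborhood of $C$
with $\diam F(W)<\eps$.
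Let $E'=\{|z|<\frac12\}\subset E$.
An isotopy with compact support in the open cell $B\but C$ stretches $E'$ over
$B\but W$.
If $k$ is its final homeomorphism, then $F'=Fk$ satisfies $\diam F'(B\but E')<\eps$.
Choose $\delta\in(0,\frac14)$ so that $F'$ sends subsets of $E$ of diameter at most
$3\delta$ to sets of diameter less than $\eps$.
Fix an integer $M>1/\delta$, and let $\mu(r)=\min(1,r/\delta,(1-r)/\delta)$.

Define homeomorphisms $\kappa$ of $E$ and $\beta$ of $N$ by
$$\kappa(z)=ze^{-2\pi iM|z|},\qquad
\beta(r,\xi)=(r',\xi),\quad\text{where } r'=r+\frac{\mu(r)\omega(\xi)}{2\pi M}.$$
Note that $r'$ is strictly increasing in $r$ and $|r'-r|<\delta/2$.
Both maps extend by the identity to homeomorphisms of $B$.
These are isotopic to the identity: $\kappa$ by the Alexander trick, and $\beta$ by
linear interpolation.
So $G=F'\kappa\tau\beta$ is attainable.

Consider the set $\kappa\tau\beta(\rho^{-1}(r))$.
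If $r\le\delta$, it lies in a disk of diameter $3\delta$.
If $r\ge 1-\delta$, it misses $E'$.
In the remaining case $\mu(r)=1$, so
$$\kappa\tau\beta(r,\xi)=r'e^{i(\omega(\xi)-2\pi Mr')}=r'e^{-2\pi iMr},$$
and the set is a radial segment of length $1/M$.
In all three cases its image under $F'$ has diameter less than $\eps$.
\end{proof}

\section{Shrinking the slices}\label{sec:shrink}

Let $X=B\x S^1$, with $S^1=\R/\Z$ and the maximum metric.
The sets $B_a=B\x\{a\}$ are the {\it slices} of $X$.
For $g\colon B\to B$ we write $\bar g=g\x\id$.
Fix a closed arc $J\subset S^1$, and for a finite set $\Phi\subset B$ put
$$K_\Phi=(\Phi\x S^1)\cup(B\x J).$$
Call $\phi\colon X\to X$ {\it level near $J$} if $\phi^{-1}(B_a)=B_a$ for all $a$ in
some neighborhood of $J$.
Every $\bar g$ has this property, and it is preserved by composition.

In view of Lemma \ref{lem:spiral}, our task is to make $\rho$ almost constant on the
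image of every slice.
The mechanism is as follows.
A point on the tear is covered by two separate folds.
Moving it slightly to one side uncovers it for one fold, and moving it to the other
side uncovers it for the other.
These two events happen at different values of $a$, but a shear in the direction of
$S^1$ makes them happen on the same slice.

\begin{lemma}\label{lem:puncture}
Let $\Phi$ be a finite subset of the open radius $(-1,0)$ of $E$, let $U$ be
a neighborhood of $\Phi$ in $B$, and let $L\subset S^1\but J$ be a closed arc.
Then there is an attainable $\psi\colon X\to X$, level near $J$, such that

(a) $\psi$ maps $\tau^{-1}(U)\x S^1$ into $U\x S^1$, and equals $\bar\tau$ elsewhere;

(b) $\psi(B\x L)$ is disjoint from $K_\Phi$.
\end{lemma}

\begin{proof}
Shrinking $U$, we may assume that it consists of disjoint open round disks in the open
left half of $E$, centered at the points of $\Phi$.
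By Lemma \ref{lem:tear}(a), $\tau^{-1}(U)$ is the disjoint union of open sets $U^+$ and
$U^-$, on which $\omega>\frac\pi2$ and $\omega<-\frac\pi2$ respectively.
We have
\begin{equation}\label{eq:sign}
\operatorname{Im}\tau\ge 0\ \text{ on }U^+,\qquad
\operatorname{Im}\tau\le 0\ \text{ on }U^-.
\end{equation}

Let $c>0$ be smaller than the radii of the disks.
Choose an isotopy $k_s$ of $B$, $s\in[-1,1]$, supported in $U$, with $k_0=\id$ and
$k_s(z+ics)=z$ for all $z\in\Phi$.
Identify $S^1\but J$ with $\R$.
Let $\nu\colon\R\to[-1,1]$ be a compactly supported function that is negative on
$[-2,-1]$ and positive on $[1,2]$.
Extend it by zero to $S^1$, and put $\alpha(b,a)=(k_{\nu(a)}(b),a)$.

Next, let $\beta^+$ and $\beta^-$ be compactly supported homeomorphisms of $\R$ taking
$L$ into $[-2,-1]$ and into $[1,2]$, respectively.
Let $\mu\colon B\to I$ have compact support in $U^+\cup U^-$ and equal $1$ on the
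compact set $\tau^{-1}(\Phi+i[-c,c])$.
Put
$$\beta(b,a)=\big(b,\,(1-\mu(b))a+\mu(b)\beta^\pm(a)\big)
\quad\text{for }(b,a)\in U^\pm\x\R,$$
and let $\beta$ be the identity elsewhere.
Scaling $\nu$ and $\mu$ to zero shows that $\alpha$ and $\beta$ are homeomorphisms of
$X$ isotopic to the identity.
Both are the identity near $B\x J$.
So $\psi=\alpha\bar\tau\beta$ is attainable and level near $J$, and it satisfies (a).

Let $a\in L$ and write $\beta(b,a)=(b,a')$.
The second coordinate of $\psi(b,a)$ is $a'\notin J$.
Suppose that the first coordinate is some $z\in\Phi$.
Then $\tau(b)=z+ic\nu(a')$, so $\mu(b)=1$.
If $b\in U^+$, it follows that $a'\in[-2,-1]$ and $\operatorname{Im}\tau(b)<0$.
If $b\in U^-$, it follows that $a'\in[1,2]$ and $\operatorname{Im}\tau(b)>0$.
Both contradict \eqref{eq:sign}, which proves (b).
\end{proof}

Each use of Lemma \ref{lem:puncture} doubles the set $\Phi$.
This does no harm, since the following statement is proved for all finite sets at once.

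\begin{lemma}\label{lem:levels}
Let $\Phi\subset B\but C$ be finite, and let $f\colon X\to I$ be a map with
$f^{-1}(0)=K_\Phi$.
For each $m\ge 0$ there are numbers $1=t_0>t_1>\dots>t_m>0$ and an attainable
$\phi\colon X\to X$, level near $J$, such that
$$[t_{j+1},t_j]\not\subset f\phi(B_a)\qquad\text{for all }a\in S^1\text{ and }0\le j<m.$$
\end{lemma}

\begin{proof}
We use induction on $m$; for $m=0$ take $\phi=\id$.
Assume the assertion for $m$, and let $\Phi$ and $f$ be given.
Some homeomorphism $k$ of $B$, isotopic to the identity, has
$k^{-1}(\Phi)\subset(-1,0)\subset E$.
Replacing $f$ by $f\bar k$, we may assume that $\Phi\subset(-1,0)$.

The set $\Phi'=\tau^{-1}(\Phi)$ is finite and lies in $B\but C$, and the zero set of
$f'=f\bar\tau$ is $K_{\Phi'}$.
Let $t_0,\dots,t_m$ and $\phi'$ be given by the induction hypothesis for $f'$.
Choose an open arc $J'\supset J$ and a neighborhood $U$ of $\Phi$ so small that
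$$f<t_m\ \text{ on }(B\x J')\cup(U\x S^1),\qquad
(\phi')^{-1}(B_a)=B_a\ \text{ for }a\in J'.$$
Let $\psi$ be given by Lemma \ref{lem:puncture} for this $U$ and $L=S^1\but J'$, and put
$\phi=\psi\phi'$.
This map is attainable and level near $J$.

The functions $f\psi$ and $f'$ agree outside $\tau^{-1}(U)\x S^1$, and on this set both
are less than $t_m$.
Hence
\begin{equation}\label{eq:max}
\max(f\phi,\,t_m)=\max(f'\phi',\,t_m).
\end{equation}
As $B_a$ is connected, $f\phi(B_a)$ contains $[t_{j+1},t_j]$ exactly when $f\phi$ takes
on $B_a$ both a value $\le t_{j+1}$ and a value $\ge t_j$.
So \eqref{eq:max} and the choice of $\phi'$ rule this out for $j<m$.

By Lemma \ref{lem:puncture}(b) and compactness, there is $t_{m+1}\in(0,t_m)$ such that
$f\psi>t_{m+1}$ on $B\x L$.
If $a\in L$, then $\phi'(B_a)\subset B\x L$, so $f\phi>t_{m+1}$ on $B_a$.
If $a\in J'$, then $\phi'(B_a)\subset B_a$.
On $B_a$ we have $f'<t_m$ and hence also $f\psi<t_m$, so $f\phi<t_m$ on $B_a$.
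In neither case does $f\phi(B_a)$ contain $[t_{m+1},t_m]$.
\end{proof}

\begin{theorem}\label{thm:shrink}
For each $\eps>0$ there is a semiflow $\phi_{s,t}$ on $X$ such that every $\phi_{s,t}$
changes the $S^1$-coordinate by less than $\eps$, and $\diam\phi_{0,1}(B_a)<\eps$ for
all $a\in S^1$.
\end{theorem}

\begin{proof}
Let $G$ be given by Lemma \ref{lem:spiral}.
By compactness there is an $m$ such that $G(b)$ and $G(b')$ are at distance less than
$\eps$ whenever $|\rho(b)-\rho(b')|\le\frac2{m+1}$.

By Lemma \ref{lem:cyl}, $K_{\{v\}}$ collapses onto $\{v\}\x S^1$.
So Lemma \ref{lem:collapse} gives an attainable $\chi\colon X\to X$ with
$\chi^{-1}(\{v\}\x S^1)=K_{\{v\}}$.
The zero set of $f=\rho\circ\pr_B\circ\chi\bar\tau$ is then $K_\Phi$, where
$\Phi=\tau^{-1}(v)$.
By Lemma \ref{lem:tear}(b) we may apply Lemma \ref{lem:levels} to $f$, and obtain
$t_0,\dots,t_m$ and $\phi$.

Let $\ell$ be an increasing homeomorphism of $I$ with $\ell(t_j)=1-\frac j{m+1}$ for
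$0\le j\le m$.
Then every interval $\ell f\phi(B_a)$ has length at most $\frac2{m+1}$.
Let $\lambda$ be the homeomorphism of $B$ given by $(r,\xi)\mapsto(\ell(r),\xi)$ on $N$
and by the identity elsewhere.
It is isotopic to the identity, and $\rho\lambda=\ell\rho$.
Therefore $\Psi=\bar G\bar\lambda\chi\bar\tau\phi$ is attainable, and
$\diam\pr_B\Psi(B_a)<\eps$ for all $a$.

It remains to control the second coordinate.
A semiflow with end $\Psi$ lifts uniquely to a semiflow on $B\x\R$ that commutes with
integer translations.
By compactness, the lifted maps change the $\R$-coordinate by at most some constant $R$.
Conjugate them by $(b,a)\mapsto(b,a/q)$, where $q$ is an integer greater than $2R/\eps$.
The result descends to the required semiflow on $X$.
\end{proof}

\section{The double suspension}\label{sec:susp}

Let $Y$ be the quotient of $X\x I$ obtained by shrinking each $B_a\x\{0\}$ to a point.
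Thus $Y$ is the product of $S^1$ and the cone over $B$.
We write $[x,s]$ for the image of $(x,s)$ in $Y$.

\begin{lemma}\label{lem:cone}
$Y$ freely deformation retracts onto $X\x\{1\}$.
\end{lemma}

\begin{proof}
Put $s_j=2^{-j}$.
For $j=1,2,\dots$ we place on the time interval $[s_j,s_{j-1}]$ a reparametrized
semiflow from Theorem \ref{thm:shrink}, with $\eps=\eps_j$.
Concatenation then defines $\phi_{s,t}\colon X\to X$ for $0<s\le t\le 1$.
The numbers $\eps_j$, and auxiliary numbers $\delta_j>0$, are chosen inductively.

Suppose that the construction has been carried out on $[s_{j-1},1]$.
Take $\eps_j\le 2^{-j}$ such that $\eps_j\le 2^{-j}\delta_l$ for all $l<j$, and such
that the maps $\phi_{s_{j-1},t}$, $t\ge s_{j-1}$, all send sets of diameter at most
$\eps_j$ to sets of diameter less than $2^{-j}$.
Then $\diam\phi_{s_j,t}(B_a)<2^{-j}$ for all $a$ and all $t\ge s_{j-1}$.
By compactness there is $\delta_j>0$ such that the same holds with $B_a$ replaced by
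$B\x[a-\delta_j,a+\delta_j]$.

If $0<s\le s_j$, the map $\phi_{s,s_j}$ changes the $S^1$-coordinate by at most
$\sum_{l>j}\eps_l\le\delta_j$.
Consequently
$$\diam\bigcup_{0<s\le s_j}\phi_{s,t}(B_a)<2^{-j}
\qquad\text{for all }a\in S^1\text{ and }t\ge s_{j-1}.$$
So, as $s\to 0$, the maps $\phi_{s,t}$ converge to a map $\phi_{0,t}$ that is constant
on each slice.
The convergence is uniform on $X$ and locally uniform in $t>0$.
The identity $\phi_{t,u}\phi_{s,t}=\phi_{s,u}$ persists for $s=0$.
Also, if $0\le s<t\le s_j$, then $\phi_{s,t}$ changes the $S^1$-coordinate by at most
$2^{-j}$.

Define $h_t\colon Y\to Y$ by
$$h_t[x,s]=\begin{cases}[\phi_{s,t}(x),\,t]&\text{if }s<t,\\
[x,s]&\text{if }s\ge t.\end{cases}$$
This is well defined, as $\phi_{0,t}$ is constant on slices.
It is jointly continuous away from $s=t=0$ by the convergence just established.
At $s=t=0$ it is continuous by the estimate on the $S^1$-coordinate, because in $Y$ the
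$B$-coordinate is collapsed at level $0$.
Clearly $h_0=\id$ and $h_1(Y)=X\x\{1\}$.
If $t\le u$, then $h_t$ fixes the image of $h_u$, and $h_uh_t=h_u$ by the semiflow
identity.
Thus $h_t$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The double suspension $\Sigma^2B=B*S^1$ is the union of $Y$ and $B\x D^2$ along
$B\x S^1$.
By Lemma \ref{lem:cone} it freely deformation retracts onto $B\x D^2$.
By Lemma \ref{lem:cyl},
$$B\x D^2\searrow B\x I\searrow\{v\}\x I\searrow pt.$$
Collapses give free deformation retractions, and two free deformation retractions
performed one after the other form a free deformation retraction \cite[Lemma 1]{Go}.
So $\Sigma^2B$ has a free contraction that passes through the $3$-polyhedron $B\x I$.

Suspending this contraction $k-2$ times gives a free deformation retraction of
$\Sigma^kB$ onto a ball, passing through the $(k+1)$-polyhedron $\Sigma^{k-2}(B\x I)$.
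The ball is in turn freely contractible.
\end{proof}

\end{document}
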